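\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{IntroThm}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\A}{{\mathbb A}}
\newcommand{\G}{{\mathbb G}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Z}{{\mathbb Z}}
\renewcommand{\P}{{\mathbb P}}
\renewcommand{\L}{{\mathbb L}}
\newcommand{\sF}{{\mathcal F}}
\newcommand{\sG}{{\mathcal G}}
\newcommand{\sO}{{\mathcal O}}
\newcommand{\sW}{{\mathcal W}}
\newcommand{\sZ}{{\mathcal Z}}
\newcommand{\Sm}{{\mathbf{Sm}}}
\newcommand{\eff}{{\mathrm{eff}}}
\newcommand{\Nis}{{\mathrm{Nis}}}
\newcommand{\Zar}{{\mathrm{Zar}}}
\newcommand{\DM}{{DM}}
\newcommand{\PMot}{{\mathit{SmMot}}}
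\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\CH}{CH}
\DeclareMathOperator{\Vect}{Vect}
\DeclareMathOperator{\cyc}{cyc}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\Bad}{Bad}
\DeclareMathOperator{\sgn}{sgn}
\newcommand{\colim}{\varinjlim}

\begin{document}

\title{Smooth motives over a regular base}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that Levine's categories of smooth motives, effective or not, embed fully faithfully in the categories of motives of Cisinski-D\'eglise. This holds with rational coefficients over every regular base, and with integral coefficients over every regular base containing a field. The main step is to prove that equi-dimensional cycles compute the rational $K$-theory of regular schemes.
\end{abstract}
\maketitle
\tableofcontents

\section*{Introduction}

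Extending a construction of Bondarko \cite{Bo}, Levine \cite{Le} attaches to a regular scheme $S$ triangulated categories of smooth motives, $\PMot^\eff(S)$ and $\PMot(S)$. They are built from the cubical complexes $C_*(X,Y)$ of finite correspondences between smooth projective $S$-schemes, sheafified for the Zariski topology on $S$. They map to the categories of motives of Cisinski-D\'eglise \cite{CD}: with coefficients in $R=\Z$ or $\Q$, one has exact functors
\[
\rho_S^\eff:\PMot^\eff(S)_R\to\DM^\eff(S,R),\qquad \rho_S:\PMot(S)_R\to\DM(S,R).
\]
The main theorem of \cite{Le} says that $\rho_S$ is fully faithful if $S$ is smooth and essentially of finite type over a field. The introduction of that paper leaves open whether $\rho_S^\eff$ is full,\footnote{Fullness does appear in the statement of \cite[corollary 7.13]{Le}. The argument there applies cancellation to smooth projective targets, whereas \cite[theorem 7.5]{Le} provides it for Tate targets.} and whether the sheafification is needed for duality.

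Throughout, schemes are noetherian, separated and of finite Krull dimension. We prove

\begin{IntroThm}\label{thm:A}
Let $S$ be a regular scheme. Suppose either that $R=\Q$, or that $R=\Z$ and $S$ is a scheme over a field. Then both $\rho_S^\eff$ and $\rho_S$ are fully faithful.
\end{IntroThm}

Thus with rational coefficients the theorem holds for every base over which smooth motives are defined. The base may be ramified of mixed characteristic, and it need not be excellent.

For a large class of bases the sheafification can be left out. Call a regular scheme {\em $\Q$-admissible} if it has an ample line bundle. Call it {\em $\Z$-admissible} if it is the limit of a filtered system, with affine transition maps, of smooth quasi-projective schemes over a field. By Popescu's theorem \cite{Po}, every regular affine scheme over a field is $\Z$-admissible. A smooth quasi-projective scheme over an $R$-admissible scheme is again $R$-admissible.

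\begin{IntroThm}\label{thm:B}
Let $S$ and $R$ be as in theorem~\ref{thm:A}. Let $Y$ be smooth and projective over $S$, and let $X$ be an $R$-admissible smooth $S$-scheme. Then the natural maps
\begin{align*}
H_i(C_*(X,Y))\otimes R&\to\Hom_{\DM^\eff(S,R)}(m_S(X)[i],m_S(Y))\\
&\to\Hom_{\DM(S,R)}(m_S(X)[i],m_S(Y))
\end{align*}
are isomorphisms for all $i\in\Z$.
\end{IntroThm}

Levine's duality theorem likewise holds before sheafification over an admissible base (corollary~\ref{cor:Main}). Some hypothesis of this kind is needed in theorem~\ref{thm:B}: the conclusion fails when $X=S$ is a suitable smooth complete toric threefold (example~\ref{ex:FP}).

In mixed characteristic, both theorems rest on the following comparison.

\begin{IntroThm}\label{thm:C}
Let $X$ be a regular scheme with an ample line bundle, and let $P\to X$ be smooth and projective of relative dimension $d$. For $0\le n\le d$, let $\sZ^n(P/X)$ be the cubical Suslin complex of codimension $n$ cycles on $P$ which are equi-dimensional over $X$. Then its homology is the weight $n$ part of the rational $K$-theory of $P$:
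\[
H_i(\sZ^n(P/X))\otimes\Q\cong K_i(P)^{(n)}.
\]
\end{IntroThm}

The target of $\rho_S$ is by now well understood. Cisinski-D\'eglise identify $\DM(S,\Q)$ with Beilinson motives for $S$ excellent and geometrically unibranch \cite[theorem 16.1.4]{CD}. A recent preprint of Zhang \cite{Zh} describes $\DM(S,R)$ over any base, once the residue characteristics are inverted. These results concern the localized and stabilized category, and do not compute the cycle complexes themselves. Banerjee \cite{Ba} shows that $\rho_S$ is an integral tensor functor for $S$ semi-local and essentially smooth in characteristic zero.

Over a field, the unsheafified complexes were computed by Friedlander-Voevodsky \cite{FV} assuming resolution of singularities, and by Kelly \cite{Ke} after inverting the characteristic. We need descent for them with neither assumption. We give a direct argument, which does not use the results of \cite[\S\S5--6]{Le}.

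Our methods have several sources. For theorem~\ref{thm:C} we view cycles as $K$-theory classes with equi-dimensional support, as in Friedlander-Suslin \cite{FS}. We replace $K$-theory by Grassmannians, following Grayson and Grayson-Walker \cite{Gr,GW}. We then move classes on the Grassmannian, in the spirit of Kleiman \cite{Kl}, so that no cycle on $P$ has to be moved. Over a field, we use Bloch's subdivision of cubes \cite{Bl}, keeping the center of the subdivision as a variable. Closures are then governed by a torus orbit in a Hilbert scheme; compare \cite{KSZ}. Both parts use the observation of Friedlander-Lawson \cite{FL} that hypersurfaces of high degree can be put in general position with respect to all members of a family at once; see also \cite{GLL}.

We do not prove theorem~\ref{thm:A} with integral coefficients in mixed characteristic. Remark~\ref{rem:CF} explains one of the difficulties.

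Section~\ref{sec:Cubes} contains preliminaries on cubes and cycles. In \S\ref{sec:Descent} we state two comparison theorems and deduce descent, cancellation and duality from them. Their proofs occupy \S\ref{sec:Moving}. Theorems~\ref{thm:A} and~\ref{thm:B} are proved in \S\ref{sec:Motives}.

\section{Cubical complexes and cycles}\label{sec:Cubes}

\subsection{Cubical complexes}
Let $H$ be a presheaf of abelian groups on the category of affine spaces over $\Z$, or over a field. Write $\square^m$ for $\A^m$ with the faces $t_i=0,1$. Let $C_*H$ be the complex with $C_mH$ the quotient of $H(\square^m)$ by the degenerate elements. The functor $C_*$ is exact. We use three standard facts.
\begin{enumerate}
\item[(C1)] Pull-back $C_*H\to C_*H(\A^m\times-)$ is a quasi-isomorphism. Evaluation at any rational point of $\A^m$ induces its inverse on homology.
\item[(C2)] Each class in $H_m(C_*H)$ is represented by an element of $H(\square^m)$ that vanishes on all faces \cite[\S1.5]{Le}.
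\item[(C3)] $C_*H$ is naturally quasi-isomorphic to the simplicial complex $H(\Delta^*)$. Indeed, by (C1) and its simplicial analog, both map quasi-isomorphically to the total complex of $C_*H(\Delta^*\times-)$.
\end{enumerate}

\subsection{Toric subdivision}
Let $m\ge1$ and let $\Sigma$ be a rational simplicial fan with support $\mathbb R_{\ge0}^m$. Order the primitive generators of its rays so that $e_1<\dots<e_m$. For an increasing sequence $\rho=(\rho_1,\dots,\rho_a)$ of these generators and for $\epsilon\in\{0,1\}^m$, define
\[
\phi_\rho:\square^a\to\square^m,\qquad \psi_{\epsilon,\rho}:\A^m\times\square^a\to\square^m
\]
by
\[
\phi_\rho(t)_j=\prod_it_i^{\rho_{ij}},\qquad \psi_{\epsilon,\rho}(v,t)_j=\epsilon_j+(v_j-\epsilon_j)\phi_\rho(t)_j.
\]
We identify each maximal cone $\sigma$ of $\Sigma$ with its sequence of generators.

\begin{lem}\label{lem:Subdiv}
Suppose that $\alpha\in H(\square^m)$ vanishes on all faces. Then
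\[
\Psi_\Sigma(\alpha):=\sum_\sigma\sum_\epsilon(-1)^{\epsilon_1+\dots+\epsilon_m}\sgn(\det\sigma)\,\psi_{\epsilon,\sigma}^*\alpha
\]
is a cycle in $C_mH(\A^m\times-)$, homologous to the pull-back of $\alpha$.
\end{lem}

\begin{proof}
Put $\theta(\rho)=\sum_\epsilon(-1)^{\epsilon_1+\dots+\epsilon_m}\psi_{\epsilon,\rho}^*\alpha$. Since $\rho_i\ne0$, each $\psi_{\epsilon,\rho}$ maps the face $t_i=0$ into a face of $\square^m$, so $\theta(\rho)$ vanishes there. On $t_i=1$, it restricts to $\theta(\rho_1,\dots,\hat\rho_i,\dots,\rho_a)$. If all the $\rho_i$ have $j$th coordinate zero, then $\psi_{\epsilon,\rho}$ does not depend on $\epsilon_j$, and $\theta(\rho)=0$. This includes the empty sequence.

Let $D$ be the simplex whose vertices are all the generators. Let $D_j$ be the face spanned by those with $j$th coordinate zero, and put $D'=\cup_jD_j$. We have shown that $\theta$ is, up to sign, a map of complexes from the simplicial chains $C_{*-1}(D,D')$ to $C_*H(\A^m\times-)$.

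Identify the face of $D$ spanned by $e_1,\dots,e_m$ with the standard simplex $\Delta\subset\mathbb R^m$. The affine map sending each vertex to the point where its ray meets $\Delta$ is a deformation retraction of $(D,D')$ onto $(\Delta,\partial\Delta)$. It takes the relative cycle $\sum_\sigma\sgn(\det\sigma)\sigma$ to an oriented triangulation of $\Delta$. This cycle is therefore homologous to $(e_1,\dots,e_m)$, and so $\Psi_\Sigma(\alpha)$ is a cycle homologous to $\theta(e_1,\dots,e_m)$. The value of the latter at $v=(1,\dots,1)$ is $\alpha$. Now apply (C1).
\end{proof}

\subsection{Equi-dimensional cycles}
Let $X$ be regular and let $Q\to X$ be of finite type. Let $z(Q/X,r)$ be the free abelian group on the integral closed subschemes of $Q$ which dominate a component of $X$ and whose non-empty fibers have pure dimension $r$. These groups have functorial pull-backs for all morphisms of regular schemes $X'\to X$, given by the Tor-formula. The pull-backs commute with proper push-forward and flat pull-back in $Q$ \cite[\S\S3.4--3.6]{SV}.

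\begin{definition}
For $P\to X$ smooth and projective of relative dimension $d$, and $0\le n\le d$, put $z^n(P/X)=z(P/X,d-n)$ and
\[
\sZ^n(P/X)=C_*\big(T\mapsto z^n(P\times T/X\times T)\big).
\]
\end{definition}

If $Y$ is smooth and projective of relative dimension $d$ over $S$, then $C_*(X,Y)=\sZ^d(X\times_SY/X)$.

Let $W\subset P$ be closed and of codimension $\ge n$ in every fiber. The points of $W$ of codimension $n$ in $P$ lie over generic points of $X$, so their closures are generators of $z^n(P/X)$. A perfect complex $\sF$ supported in $W$ thus has a cycle $\cyc(\sF)\in z^n(P/X)$, whose multiplicities are the Euler characteristics of $\sF$ at these points.

The map $\cyc$ commutes with pull-back in $X$. To see this, reduce to $\sF=\sO_V$ with $V\subset W$ integral. If $V$ has codimension $n$, this is the Tor-formula. Otherwise $V$ is, Nisnevich locally, finite but not dominant over $\A^{d-n}_X$. There $\sO_V$ is a perfect complex of rank zero, and this remains true after base change.

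\begin{lem}\label{lem:Limit}
Let the regular scheme $X$ be a filtered limit, with affine transition maps, of smooth quasi-projective schemes $X_i$ over a field. Let $P\to X$ be the base change of a compatible system of smooth projective morphisms $P_i\to X_i$. Then $\colim_i\sZ^n(P_i/X_i)\cong\sZ^n(P/X)$.
\end{lem}

\begin{proof}
It suffices to treat $z^n$. Recall that a constructible subset of $X_i$ which misses the image of $X$ also misses the image of some $X_j$.

Let $W$ be a generator of $z^n(P/X)$. The perfect complex $\sO_W$ descends to a perfect complex $\sF_i$ on some $P_i$ \cite[3.20]{TT}. The set of points of $X_i$ over which the support of $\sF_i$ has dimension $>d-n$ is closed and misses the image of $X$, so we may assume it is empty. Then $\cyc(\sF_i)$ pulls back to $W$. This proves surjectivity.

For $\alpha\in z^n(P_i/X_i)$, the set $N$ of points $x$ at which the fiber $\alpha_x$ is non-zero is constructible. Indeed, let $T\subset X_i$ be regular, connected and locally closed. If $\alpha_T=0$, then $T$ misses $N$. If not, some component of $\alpha_T$ has a dense open subset which is flat over $T$ and misses the other components. The image of this subset is open in $T$ and lies in $N$.

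If $\alpha$ pulls back to zero on $X$, then $N$ misses the image of $X$, and hence that of some $X_j$. The pull-back of $\alpha$ to $X_j$ then vanishes over the generic points, so it is zero.
\end{proof}

\section{Descent, cancellation and duality}\label{sec:Descent}

We compare $\sZ^n(P/X)$ with two theories that depend only on $P$.

\subsection{Comparison with $K$-theory}\label{sec:K}
Let $K$ be the $K$-theory presheaf of spectra on regular schemes. It is connective and $\A^1$-invariant, and it satisfies Nisnevich descent and the projective bundle formula \cite{TT}. There is a decomposition of presheaves $K_\Q=\oplus_nE^n$, with $\pi_iE^n(U)=K_i(U)^{(n)}$, compatible with products \cite[\S5.3]{Ri}, \cite[\S14.1]{CD}. We write $\ch_n:K\to E^n$ for the projection. For a line bundle $L$, we put $c_1(L)=\log[L]\in K_0^{(1)}$.

For $W$ closed in $U$, let $E^n_W(U)$ be the fiber of $E^n(U)\to E^n(U\setminus W)$. If $x\in U$ has codimension $c$, absolute purity \cite[theorem 14.4.1]{CD} gives
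\[
\pi_iE^n_x(\Spec\sO_{U,x})\cong K_i(k(x))^{(n-c)}.
\]
For $c\ge n$ this group vanishes unless $c=n$ and $i=0$. Now let $W$ have codimension $\ge n$. By the coniveau spectral sequence, $E^n_W(U)$ is concentrated in degree zero. The Euler characteristics at the codimension $n$ points identify $\pi_0E^n_W(U)$ with the rational codimension $n$ cycles supported in $W$, and they vanish on the other weights.

Let $P\to X$ be smooth and projective, with $X$ regular. Let $\sW_m$ be the directed set of closed subsets of $P\times\Delta^m$ which have codimension $\ge n$ in each fiber over $X\times\Delta^m$. For a presheaf $F$ of spaces or of spectra on $\Sm/P$, put
\[
\Lambda(F):=\Big|\,[m]\mapsto\colim_{W\in\sW_m}F(P\times\Delta^m\setminus W)\,\Big|.
\]
By the above, $\cyc$ identifies the simplicial spectrum $[m]\mapsto\colim_WE^n_W(P\times\Delta^m)$ with the simplicial group $z^n(P\times\Delta^*/X\times\Delta^*)_\Q$. Using (C3) and the homotopy invariance of $E^n$, we obtain a fiber sequence
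\begin{equation}\label{eq:Fiber}
\sZ^n(P/X)_\Q\xrightarrow{\ \cl\ }E^n(P)\to\Lambda(E^n),
\end{equation}
natural in $X$. The precise form of theorem~\ref{thm:C}, proved in \S\ref{sec:ProofK}, is

\begin{thm}\label{thm:K}
If $X$ has an ample line bundle, then $\cl$ is an equivalence.
\end{thm}

\subsection{Comparison over a field}
Let $Q$ be quasi-projective over a field $k$. Write $z(Q,r)$ for the presheaf $T\mapsto z(Q\times T/T,r)$. For $r\in\Z$, put
\[
B(Q,r):=\colim_jC_*z(Q\times\A^j,r+j),
\]
where the transition maps are flat pull-back for the projections forgetting the last coordinate. The next result is proved in \S\ref{sec:ProofB}.

\begin{thm}\label{thm:Field}
1. For $D\subset Q$ closed, the map
\[
B(Q,r)/B(D,r)\to B(Q\setminus D,r)
\]
is a quasi-isomorphism.\\
\\
2. Let $X$ be smooth, connected and quasi-projective over $k$, and let $P\to X$ be smooth and projective of relative dimension $d\ge n$. Then the inclusion $\sZ^n(P/X)\to B(P,\dim P-n)$ is a quasi-isomorphism.
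\end{thm}

Pull-back $B(Q,r)\to B(Q\times\A^1,r+1)$ is also a quasi-isomorphism. Indeed, at stage $j$ it differs from the transition map by a cyclic permutation of $j+1$ coordinates. For $j$ even, this permutation is a product of elementary matrices, and so acts trivially on homology by (C1). Together with (1), this shows that
\begin{equation}\label{eq:PBF}
(i_{\infty*},p^*):B(Q,r+1)\oplus B(Q,r)\to B(Q\times\P^1,r+1)
\end{equation}
is a quasi-isomorphism.

\subsection{Consequences}
Take two copies $\P^1_a$ and $\P^1_b$ of the projective line, and put
\[
X'=X\times\P^1_a,\qquad P'=P\times\P^1_a\times\P^1_b.
\]
The constant map with value $\infty$ gives two commuting idempotents on $\sZ^{n+1}(P'/X')$: pull-back $e_a$ in the factor $\P^1_a$, and push-forward $e_b$ in the factor $\P^1_b$. With $\delta\subset\P^1_a\times\P^1_b$ the diagonal, define
\[
\otimes\L:\sZ^n(P/X)\to(1-e_a)(1-e_b)\sZ^{n+1}(P'/X')
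\]
by $Z\mapsto(1-e_a)(1-e_b)(Z\times\delta)$. On finite correspondences, this is the tensor product with the Lefschetz motive.

\begin{cor}\label{cor:Main}
Let $X$ be $R$-admissible and let $P\to X$ be smooth and projective of relative dimension $d\ge n$. After tensoring with $R$, the following hold.\\
\\
1. The presheaf $U\mapsto\sZ^n(P_U/U)$ on \'etale $X$-schemes takes elementary Nisnevich squares to homotopy cartesian squares.\\
\\
2. The map $\otimes\L$ is a quasi-isomorphism.\\
\\
3. If $X$ is smooth and projective over an $R$-admissible scheme $X_0$, then the inclusion $\sZ^n(P/X)\to\sZ^n(P/X_0)$ is a quasi-isomorphism.
\end{cor}

The map in (3) includes the duality map $\int_X$ of \cite[theorem 5.4]{Le} as a special case.

\begin{proof}
For $R=\Z$, lemma~\ref{lem:Limit} reduces us to smooth quasi-projective schemes over a field. Put $A^n(P)=E^n(P)$ if $R=\Q$, and $A^n(P)=B(P,\dim P-n)$ if $R=\Z$. By theorems~\ref{thm:K} and~\ref{thm:Field}(2), we have $\sZ^n(P/X)_R\simeq A^n(P)$. This gives (3).

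An \'etale $X$-scheme is quasi-affine over $X$, and hence admissible. So (1) follows from Nisnevich descent for $A^n$, which for $B$ is a consequence of theorem~\ref{thm:Field}(1).

For (2), write $A^j_*$ for the homotopy (or homology) groups of $A^j(P)$. Let $h_a,h_b$ be the classes of $\infty\times\P^1_b$ and $\P^1_a\times\infty$. By the projective bundle formula, or by \eqref{eq:PBF}, the homology of $\sZ^{n+1}(P'/X')_R$ is
\[
A_*^{n+1}\oplus A_*^nh_a\oplus A_*^nh_b\oplus A_*^{n-1}h_ah_b.
\]
The comparison maps commute with pull-back along $\P^1_a$, push-forward along $\infty\to\P^1_b$, and product with $\delta$. For $B$ this is clear. For $K$-theory, each operation is induced by an exact functor on perfect complexes, natural in $\Delta^m$ and respecting the support conditions. Hence $\cl$ transforms it into the appropriate weight component of that functor.

The image of $e_a$ is the image of pull-back from $\sZ^{n+1}(P\times\P^1_b/X)$. On homology this is $A_*^{n+1}\oplus A_*^nh_b$. The image of $e_b$ is the image of push-forward from $\sZ^n(P\times\P^1_a/X')$, which is $A_*^nh_b\oplus A_*^{n-1}h_ah_b$. The target of $\otimes\L$ therefore has homology $A_*^nh_a$.

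Finally, product with $\delta$ sends $x$ to $xh_a+xh_b$. For $B$, this is because $\delta$ is linearly equivalent to $h_a+h_b$. For $K$-theory, it is because $[\sO_\delta]=h_a+h_b-h_ah_b$. This proves (2).
\end{proof}

\section{Moving lemmas}\label{sec:Moving}

\subsection{General position in families}
We regard a finite-dimensional vector space as an affine space. For a tuple $s$ of sections of a line bundle, $V(s)$ denotes their common zero locus.

\begin{lem}\label{lem:Count}
Let $U\to T$ be a morphism of schemes of finite type over a field, with fibers of dimension $\le e+r$, where $e,r\ge0$. Let $\Gamma$ be a finite-dimensional vector space mapping to the sections of a line bundle on $U$. Suppose that vanishing on any irreducible closed subset of positive dimension in a geometric fiber imposes at least $c$ linear conditions on $\Gamma$. Then the set of points $s\in\Gamma^e$ such that $V(s)\to T_{k(s)}$ has a fiber of dimension $>r$ is constructible, of codimension $\ge c-\dim T$.
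\end{lem}

\begin{proof}
The set $I\subset\Gamma^e\times T$ where $\dim V(s)_t>r$ is constructible. Fix a geometric point $t$. If $s\in I_t$, there is an $i$ such that $V(s_1,\dots,s_{i-1})_t$ has dimension $e+r-i+1\ge1$ and $s_i$ vanishes on a component of this dimension. For given $s_1,\dots,s_{i-1}$, this confines $s_i$ to finitely many linear subspaces of codimension $\ge c$. Thus $I_t$ has codimension $\ge c$, and $\dim I\le\dim\Gamma^e-c+\dim T$.
\end{proof}

Note that a subvariety of positive dimension in a projective space imposes at least $N+1$ conditions on the forms of degree $N$.

\begin{lem}\label{lem:Support}
Let $X$ have an ample line bundle, and let $M$ be a regular projective $X$-scheme. Let $T$ be an $X$-scheme of finite type, and let $U\subset M\times_XT$ be locally closed, with fibers over $T$ of dimension $\le e+r$. Let $\xi\in K_0(M)_\Q$ be a homogeneous polynomial of degree $e\ge1$ in first Chern classes of line bundles. Then there is a closed subset $Z\subset M$ such that $\xi$ vanishes on $M\setminus Z$ and $U\cap(Z\times_XT)$ has fibers of dimension $\le r$ over $T$.
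\end{lem}

\begin{proof}
The classes for which such a $Z$ exists form a $\Q$-vector space. Every line bundle is a difference of ample ones. By polarization, we may thus assume that $\xi=c_1(A)^e$, where $A=g^*\sO(1)$ is ample and $g:M\to\P^b_\Z$ is a morphism. Then $M\to\P^b_X$ is finite, so $U\to\P^b_T$ is quasi-finite.

Replace $T$ by the disjoint union of the members of a finite affine cover. The last morphism is then the base change of a quasi-finite morphism $U_0\to\P^b_{T_0}$, with $T_0$ of finite type over $\Z$ and with $U_0\to T_0$ having fibers of dimension $\le e+r$.

Let $\Gamma$ be the affine space over $\Z$ of forms of degree $N>\dim T_0$. Consider the constructible set of those $s\in\Gamma^e$ for which $V(s)$ cuts some fiber of $U_0\to T_0$ in dimension $>r$. By lemma~\ref{lem:Count}, it is dense in no fiber of $\Gamma^e\to\Spec\Z$. The closed fibers are prime divisors, so its closure contains no fiber either.

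By Skolem's theorem \cite{MB}, an open subscheme of an affine space over $\Z$ which surjects onto $\Spec\Z$ has a point with values in the ring of integers $\sO$ of a number field. Choose such a point $s$ in the complement of this closure. Let $Z_0\subset\P^b_\Z$ be the image of $V(s)\subset\P^b_\sO$. Then $Z=g^{-1}(Z_0)$ satisfies the condition on fibers.

The Koszul complex of $s$ is exact on $(\P^b_\Z\setminus Z_0)\otimes\sO$, so $(1-[\sO(-N)])^e$ vanishes there. Since $\sO$ is a finite free $\Z$-module, this class vanishes rationally on $\P^b_\Z\setminus Z_0$. It differs from $c_1(\sO(1))^e$ by a unit, so $\xi$ vanishes on $M\setminus Z$.
\end{proof}

\subsection{Moving on Grassmannians}\label{sec:ProofK}
We now prove theorem~\ref{thm:K}. By \eqref{eq:Fiber}, we must show that $\Lambda(E^n)=0$. For $n=0$ this is clear, since $P\times\Delta^m$ belongs to $\sW_m$. So let $n\ge1$. We may assume that $P$ is connected, so that each $P\times\Delta^m\setminus W$ is irreducible.

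On presheaves of spaces, $\Lambda$ preserves homotopy colimits and finite products. On presheaves of connective spectra, it commutes with $\Omega^\infty$. The simplicial ring $\Lambda(\A^1)$ has an edge joining $0$ to $1$, so it is contractible. Hence $\Lambda$ inverts $\A^1$-homotopy equivalences.

Fix an ample, globally generated line bundle $L$ on $P$. Let $G_{a,b}\to P$ be the Grassmannian of rank $a$ quotients of $\sO^b$, with universal quotient $\mathcal Q$. For $j\ge0$, the bundle $\mathcal Q\otimes L^{-j}$ defines a map $\Sigma^\infty_+\Lambda(G_{a,b})\to\Lambda(K)$, and hence maps
\begin{equation}\label{eq:Gr}
H_m(\Lambda(G_{a,b}),\Q)\to\pi_m\Lambda(K)\otimes\Q.
\end{equation}
The following lemma adapts the arguments of \cite{Gr,GW}.

\begin{lem}\label{lem:Gr}
As $a,b,j$ vary, the images of the maps \eqref{eq:Gr} span $\pi_m\Lambda(K)\otimes\Q$.
\end{lem}

\begin{proof}
Let $\Vect$ be the presheaf of groupoids of vector bundles. Let $S_q$ be that of flags of sub-bundles $V_1\subset\dots\subset V_q$, so that $\Omega^\infty(K[1])=|S_\bullet|$. Direct sum maps the bar construction of $\Vect$ to $S_\bullet$. In each degree, $\Vect^q\to S_q$ is an $\A^1$-homotopy equivalence. Its inverse takes a flag to its graded pieces, and the homotopy is the Rees construction: the flag of bundles $\sum_{i\le l}t^iV_i[t]$, $1\le l\le q$, is the given flag at $t=1$ and the split one at $t=0$.

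It follows that $\Omega^\infty\Lambda(K)$ is the group completion of $\Lambda(\Vect)$. By the group completion theorem \cite{MS}, its homology is obtained from that of $\Lambda(\Vect)$ by inverting the action of $\pi_0$. The co-unit
\[
H_m(\Omega^\infty\Lambda(K),\Q)\to\pi_m\Lambda(K)\otimes\Q
\]
is surjective, and for $m>0$ it is invariant under translation by $\pi_0$. Therefore $H_m(\Lambda(\Vect),\Q)\to\pi_m\Lambda(K)\otimes\Q$ is surjective for $m>0$. The same is clear for $m=0$.

Let $\Vect_{a,j}\subset\Vect$ consist of the bundles $V$ of rank $a$ such that $V\otimes L^j$ is globally generated. As $L$ is ample on each $P\times\Delta^m\setminus W$, we have
\[
\Lambda(\Vect)=\coprod_a\colim_j\Lambda(\Vect_{a,j}).
\]
It remains to see that $\Lambda$ inverts $\colim_bG_{a,b}\to\Vect_{a,j}$. Writing the target as a homotopy colimit of representable presheaves, it suffices to check this after base change along each $V:U\to\Vect_{a,j}$, $U\in\Sm/P$.

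This base change is the presheaf over $U$ of finitely supported sequences $x=(x_1,x_2,\dots)$ of sections that generate $V\otimes L^j$. Fix one such sequence $y$ on $U$, supported in the first $c$ places, and let $\tau$ be the shift by $c$ places to the right. The sequences $(1-t)x+t\,\tau x$ and $(1-t)\tau x+ty$ generate for all $t$, and they contract this presheaf onto $U$.
\end{proof}

\begin{proof}[Proof of theorem~\ref{thm:K}]
The map $\ch_n:\Lambda(K)_\Q\to\Lambda(E^n)$ is split surjective. Put $G=G_{a,b}$, $V=\mathcal Q\otimes L^{-j}$ and $\xi=\ch_n(V)\in\pi_0E^n(G)$. By lemma~\ref{lem:Gr}, it suffices to show that the map $\Lambda(G)\to\Omega^\infty\Lambda(E^n)$ defined by $\xi$ is null-homotopic on each finite subcomplex $F$ of the simplicial set $\Lambda(G)$. For this, it is enough to find an open subscheme $G^\circ\subset G$ such that $\xi$ vanishes on $G^\circ$ and $F\subset\Lambda(G^\circ)$.

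Represent the non-degenerate simplices of $F$ by $P$-morphisms
\[
f_i:P\times\Delta^{m_i}\setminus W_i\to G,\qquad W_i\in\sW_{m_i}.
\]
Let $\pi:M\to G$ be the complete flag bundle of $V$, of relative dimension $c=a(a-1)/2$, and let $x_1,\dots,x_a$ be the Chern roots. Put $\omega=x_1^{a-1}x_2^{a-2}\cdots x_{a-1}$. Then
\[
\omega\cdot\pi^*\xi=\omega\cdot\sum_lx_l^n/n!
\]
is a homogeneous polynomial of degree $n+c$ in first Chern classes.

The pull-back $f_i^*M$ is locally closed in $M\times\Delta^{m_i}$, with fibers of dimension $\le d+c$ over $X\times\Delta^{m_i}$. Apply lemma~\ref{lem:Support} with
\[
T=\amalg_iX\times\Delta^{m_i},\quad U=\amalg_if_i^*M,\quad e=n+c,\quad r=d-n.
\]
We obtain a closed subset $Z\subset M$ outside which $\omega\cdot\pi^*\xi$ vanishes. Put $G^\circ=G\setminus\pi(Z)$. By the projective bundle formula, $\omega$ is part of a basis of $K_0(\pi^{-1}G^\circ)_\Q$ over $K_0(G^\circ)_\Q$. Hence $\xi$ vanishes on $G^\circ$. The closed set $W_i\cup f_i^{-1}(\pi(Z))$ has fibers of dimension $\le d-n$, so it belongs to $\sW_{m_i}$. Hence $F\subset\Lambda(G^\circ)$.
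\end{proof}

\subsection{Moving over a field}\label{sec:ProofB}
Let $Q$ be open in a projective $k$-scheme $\bar Q$. Call an element of $z(Q\times\A^j,r+j)(T)$ {\em extendable} if its closure lies in $z(\bar Q\times(\P^1)^j,r+j)(T)$. We use the inclusions
\[
z(Q\times\A^j,r+j)(\A^m\times T)\subset z(Q\times\A^{j+m},r+j+m)(T).
\]

\begin{lem}\label{lem:Closure}
Let $z'_j\subset z(Q\times\A^j,r+j)$ be subpresheaves satisfying $z_j'(\A^m\times T)\subset z'_{j+m}(T)$, and let $H_j$ be the quotient presheaves. Then the image in $H_m(C_*H_{j+m})$ of any class in $H_m(C_*H_j)$ is represented by an extendable element.
\end{lem}

\begin{proof}
For $m=0$ every element is extendable, so let $m\ge1$. Replacing $Q\subset\bar Q$ by $Q\times\A^j\subset\bar Q\times(\P^1)^j$, we may take $j=0$. By (C2), the class is represented by some $Z\in z(Q,r)(\square^m)$ with all faces in $z_0'$. By lemma~\ref{lem:Subdiv}, its image is represented by $\Psi_\Sigma(Z)$, for any $\Sigma$. We choose $\Sigma$ so that each $\psi_{\epsilon,\sigma}^*Z$ is extendable.

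Let $\bar W\subset\bar Q\times(\P^1)^m$ be the closure of the support of $Z$; it has dimension $\le r+m$. Fix $\epsilon$, and let the torus of rank $m$ act on $(\P^1)^m$ by dilations with center $\epsilon$. Embed the Hilbert scheme containing the point $[\bar W]$ equivariantly as a closed subscheme of a projective space. Decomposing into weight vectors, we can write
\[
g^{-1}[\bar W]=\Big[\sum_{u\in I_\epsilon}g^uw_u\Big],
\]
with $I_\epsilon\subset\Z^m$ finite and the $w_u$ linearly independent. Choose $\Sigma$ so that, for every $\epsilon$, the function $x\mapsto\min_{u\in I_\epsilon}\langle u,x\rangle$ is linear on each cone.

On a maximal cone $\sigma=(\rho_1,\dots,\rho_m)$, the minimum is attained by a single $u_0$. Then
\[
t\mapsto\Big[\sum_u\prod_it_i^{\langle u-u_0,\rho_i\rangle}w_u\Big]
\]
is a morphism from $\square^m$ to the Hilbert scheme, equal to $t\mapsto\phi_\sigma(t)^{-1}[\bar W]$ on the torus. It defines a closed subscheme of $\bar Q\times(\P^1)^m\times\square^m$ with fibers of dimension $\le r+m$. Over the torus, this subscheme contains the support of $\psi_{\epsilon,\sigma}^*Z$. Each component of that cycle dominates $\square^m$, so the subscheme contains its closure.
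\end{proof}

\begin{proof}[Proof of theorem~\ref{thm:Field}(1)]
Let $\bar Q$ be a projective closure of $Q$. Restriction
\[
z(Q\times\A^j,r+j)\to z((Q\setminus D)\times\A^j,r+j)
\]
has kernel $z(D\times\A^j,r+j)$. Its image $z_j'$ contains all extendable elements. By lemma~\ref{lem:Closure} for $Q\setminus D\subset\bar Q$, the complex $\colim_jC_*H_j$ is acyclic.
\end{proof}

For (2) we need a form of the moving lemma of \cite{FL}. We prove it using complete intersections through the diagonal in place of projecting cones.

Let $P\to X$ be as in theorem~\ref{thm:Field}(2), and let $\bar P\subset\P^b$ be a projective closure of $P$. Put $N=\dim P$ and $r=N-n$. For $Z\in z(\bar P,r)(T)$ with support $|Z|$, consider the irreducible components of dimension $>d-n$ of the sets $|Z|_t\cap P_x$, where $(x,t)$ runs over the geometric points of $X\times T$. Let $\Bad(Z)\subset P$ be the closure of the union of their images. Call $Z$ {\em good} if $\Bad(Z)$ is empty. Equivalently, $Z$ restricts to an element of $z^n(P\times T/X\times T)$. Let $\bar H$ be the quotient of $z(\bar P,r)$ by the subpresheaf of good cycles.

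\begin{prop}\label{prop:FL}
The complex $C_*\bar H$ is acyclic.
\end{prop}

\begin{proof}
A finite field has an infinite pro-$\ell$ extension for each prime $\ell$. Taking norms for two different primes, we may assume that $k$ is infinite. Put $T=\square^m$. By (C2), a homology class is represented by some $Z\in z(\bar P,r)(T)$ with good faces. Suppose that $\Bad(Z)$ is not empty. We construct another representative $Z'$, with good faces, such that $\Bad(Z')\subsetneq\Bad(Z)$. The proposition then follows by noetherian induction.

Let $\Gamma$ be the space of forms of bidegree $(a,a)$ on $\P^b\times\P^b$, and let $\Gamma_0$ be the subspace of forms vanishing on the diagonal $\delta$. For $s\in\Gamma^N$, consider the following conditions on $V(s)\subset\bar P\times\bar P$.
\begin{enumerate}
\item[(i)] The first projection $V(s)\to\bar P$ is finite.
\item[(ii)] $V(s)\cap(|Z|_t\times P_x)$ has dimension $\le d-n$ for all $(x,t)$.
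\item[(ii$_0$)] The same holds after removing $\delta$.
\end{enumerate}
Here $|Z|_t\times P_x$ has dimension $\le N+d-n$. A subvariety of positive dimension in $\P^b\times\P^b$ imposes at least $a+1$ conditions on $\Gamma$. If it is not contained in $\delta$, it imposes at least $a$ conditions on $\Gamma_0$, as one sees from the multiples of a suitable form $x_iy_j-x_jy_i$.

Take $a$ large. By lemma~\ref{lem:Count}, conditions (i) and (ii) hold outside a closed subset of codimension $\ge2$ in $\Gamma^N$, while (i) and (ii$_0$) hold for general $s\in\Gamma_0^N$.

For $s\in\Gamma_0^N$, let $D_s\subset P$ be the closed set of points $p$ such that $s$ does not generate the ideal of the diagonal at $(p,p)$. Since $P$ is smooth of dimension $N$, any given point of $P$ lies outside $D_s$ for general $s$. Fix $s\in\Gamma_0^N$ satisfying (i) and (ii$_0$), with $\Bad(Z)\not\subset D_s$. For general $s'\in\Gamma^N$, the tuple $s_\lambda=s+\lambda s'$ satisfies (i) and (ii) for every $\lambda\ne0$.

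By (i), $V(s_\lambda)$ cuts each $|Z|_t\times\bar P$ in dimension $\le r$. Intersecting with the zero section of $\sO(a,a)^N$ and pushing forward, we obtain a cycle
\[
\Phi_\lambda(Z):=p_{2*}\big((Z\times\bar P)\cdot V(s_\lambda)\big)\in z(\bar P,r)(\A^1\times T).
\]
Its formation commutes with restriction to faces and to values of $\lambda$ \cite[chapter 6]{Fu}. It is good over $\lambda\ne0$, by (ii). If $Z_1$ is a face of $Z$, then $\Phi_\lambda(Z_1)$ is good over $\lambda=0$ as well, by (ii$_0$) and because $Z_1$ is good. By (C1), the class of $\Phi_0(Z)$ in $H_m(C_*\bar H)$ equals that of $\Phi_1(Z)$, which is zero. Thus $Z':=Z-\Phi_0(Z)$ has good faces and represents the same class as $Z$.

Now $Z'$ is the push-forward by $p_2$ of $\delta_*Z-(Z\times\bar P)\cdot V(s)$. This cycle vanishes near $\delta(P\setminus D_s)\times T$. Indeed, for each component $W$ of $Z$, the tuple $s$ is there a regular sequence on $W\times P$ which defines $\delta(W)$. Therefore
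\[
|Z'|_t\cap P_x\subset p_2\big(V(s)\cap(|Z|_t\times P_x)\setminus\delta\big)\ \cup\ \big(|Z|_t\cap P_x\cap D_s\big).
\]
The first set on the right has dimension $\le d-n$. Hence $\Bad(Z')\subset\Bad(Z)\cap D_s$, which is strictly smaller than $\Bad(Z)$.
\end{proof}

\begin{proof}[Proof of theorem~\ref{thm:Field}(2)]
Apply lemma~\ref{lem:Closure} with $Q=P$ and
\[
z_j'(T)=z^n(P\times\A^j\times T/X\times\A^j\times T).
\]
By (C1), each map $\sZ^n(P/X)\to C_*z_j'$ is a quasi-isomorphism. So we must show that $\colim_jC_*H_j$ is acyclic. The image of the extendable elements in $H_j$ is the presheaf $\bar H$ for the morphism $P\times\A^j\to X\times\A^j$ and the closure $\bar P\times(\P^1)^j$. By lemma~\ref{lem:Closure}, each class in the colimit is represented by a cycle of the subcomplex $C_*\bar H\subset C_*H_j$, for some $j$. It is zero by proposition~\ref{prop:FL}.
\end{proof}

\section{Smooth motives and motives over a regular base}\label{sec:Motives}

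In this section, $S$ and $R$ are as in theorem~\ref{thm:A}. Every affine scheme which is smooth over $S$ is then $R$-admissible.

\subsection{The motive of a smooth projective scheme}
We recall three facts from \cite[\S\S5.2--5.3 and \S11.1]{CD}.
\begin{enumerate}
\item[(M1)] Let $\sF$ be a complex of Nisnevich sheaves of $R$-modules with transfers on $\Sm/S$, whose hypercohomology is $\A^1$-invariant. Then
\[
\Hom_{\DM^\eff(S,R)}(m_S(X),\sF[i])=\mathbb H^i_\Nis(X,\sF).
\]
\item[(M2)] The map from $m_S(Y)$ to the complex $C(Y):=C_*(-,Y)\otimes R$ is an isomorphism in $\DM^\eff(S,R)$.
\item[(M3)] For $M,N$ in the thick subcategory generated by the motives $m_S(X)$,
\[
\Hom_{\DM(S,R)}(M,N)=\colim_j\Hom_{\DM^\eff(S,R)}(M\otimes\L^j,N\otimes\L^j).
\]
\end{enumerate}

\begin{proof}[Proof of theorem~\ref{thm:B}]
By corollary~\ref{cor:Main}(1) and the Brown-Gersten criterion for the Nisnevich topology \cite[\S3.1]{MV}, the map
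\begin{equation}\label{eq:Descent}
C(Y)(X)\to R\Gamma_\Nis(X,C(Y))
\end{equation}
is a quasi-isomorphism for admissible $X$. By (C1), the hypercohomology of $C(Y)$ is thus $\A^1$-invariant on affine schemes. By Mayer-Vietoris, it is so on all of $\Sm/S$. The first isomorphism now follows from (M1) and (M2).

The object $X\otimes\L^j$ is a summand of the admissible scheme $X\times(\P^1)^j$, and $Y\otimes\L^j$ is a summand of $Y\times(\P^1)^j$. By the first isomorphism and corollary~\ref{cor:Main}(2), all transition maps in (M3) are isomorphisms. This gives the second.
\end{proof}

\subsection{The embedding theorem}
We recall the constructions of \cite[\S4.3 and \S7.3]{Le}. For $X,Y\in\Sm/S$, let $\sG(Y)(X)$ be the complex of global sections of the Godement resolution on $S_\Zar$ of $U\mapsto C_*(X_U,Y)$, tensored with $R$. As $S$ is noetherian of finite dimension,
\[
\sG(Y)(X)\simeq R\Gamma\big(S_\Zar,\ U\mapsto C(Y)(X_U)\big).
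\]
These are the Hom-complexes of a DG category. The category $\PMot^\eff(S)_R$ is the idempotent completion of the triangulated category generated by its smooth projective objects. One obtains $\PMot(S)_R$ by inverting $\otimes\L$.

The functor $\rho_S^\eff$ sends $Y$ to the complex of sheaves with transfers $\sG(Y)$, and morphisms act by composition. The functor $\rho_S$ is its extension to $\PMot(S)_R$.

\begin{proof}[Proof of theorem~\ref{thm:A}]
Let $Y$ be smooth and projective over $S$, and let $X$ be smooth and quasi-projective over $S$. For each affine open $U\subset S$, the scheme $X_U$ is admissible. So \eqref{eq:Descent} gives a natural quasi-isomorphism
\[
\sG(Y)(X)\simeq R\Gamma_\Nis(X,C(Y)).
\]
Taking $X$ affine, we see that $C(Y)\to\sG(Y)$ is a quasi-isomorphism of complexes of sheaves. Thus $m_S(Y)\cong\sG(Y)$, and the hypercohomology of $\sG(Y)$ is $\A^1$-invariant. We also see that $\sG(Y)$ satisfies Nisnevich descent on quasi-projective $S$-schemes. By (M1), the canonical map
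\[
H^i(\sG(Y)(X))\to\Hom_{\DM^\eff(S,R)}(m_S(X),\sG(Y)[i])
\]
is an isomorphism.

Now let $X$ be projective. The source of this map is $\Hom_{\PMot^\eff(S)_R}(X,Y[i])$. The isomorphism $m_S(X)\to\sG(X)$ is given by the identity of $X$, so the map itself is $\rho_S^\eff$ followed by composition with this isomorphism. Thus $\rho_S^\eff$ is bijective on morphisms between shifts of generators, and hence is fully faithful.

The morphisms in $\PMot(S)_R$ are defined by the same colimit as in (M3). Therefore $\rho_S$ is fully faithful as well.
\end{proof}

\begin{cor}\label{cor:Final}
1. If $S$ is $R$-admissible, then $C(Y)(X)\to\sG(Y)(X)$ is a quasi-isomorphism for all smooth projective $X,Y$ over $S$. Thus $\PMot^\eff(S)_R$ can be defined without sheafification.\\
\\
2. Let $S$ be any regular scheme, and let $X,Y$ be smooth and projective over $S$, with $Y$ of relative dimension $d$. Then
\[
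\Hom_{\PMot^\eff(S)_\Q}(X[i],Y)\cong K_i(X\times_SY)^{(d)}.
\]
\end{cor}

\begin{proof}
In (1), both complexes compute $R\Gamma_\Nis(X,C(Y))$. For (2), apply theorem~\ref{thm:K} over the affine open subsets of $S$, and use Zariski descent for $E^d$.
\end{proof}

\begin{ex}\label{ex:FP}
Fujino and Payne \cite{FP} construct smooth complete toric threefolds $S$ over $\mathbb C$ on which every nef line bundle is trivial. A prime divisor on $S\times\P^1$ which is finite over $S$ is defined by a binary form whose coefficients generate a line bundle on $S$. This bundle is trivial and the coefficients are constant, so the divisor is a constant section. Thus $H_0(C_*(S,\P^1_S))=\Z$. On the other hand, corollary~\ref{cor:Final}(2) gives
\[
\Hom_{\PMot^\eff(S)_\Q}(S,\P^1_S)=\Q\oplus\operatorname{Pic}(S)_\Q,
\]
and $\operatorname{Pic}(S)_\Q\neq0$. So the sheafification cannot be dropped for a general base, even rationally.
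\end{ex}

\begin{rem}\label{rem:CF}
To run our argument integrally in mixed characteristic, one would want an integral form of theorem~\ref{thm:C}. In degree zero, this would say that $z^n(P/X)\to\CH^n(P)$ is surjective.

Take $X$ regular local and $p:P=\P^n_X\to X$ with $n\ge1$. The surjection $\CH^n(P)\to\CH^n(X)$, $\alpha\mapsto p_*(c_1(\sO(1))^n\cap\alpha)$, kills $z^n(P/X)$, since $\sO(1)$ is trivial on each finite $X$-scheme. So such a statement would contain the Claborn-Fossum conjecture, that $\CH^n(X)=0$. Chen and Ding \cite{ChD} obtain this vanishing for a class of excellent regular local rings, assuming resolution of singularities. Our use of the Chern character gives no information on torsion.
\end{rem}

\end{document}
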